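\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{openproblem}{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{Effective Primary and Dual Positivstellens\"atze\\ with Bounds Independent of the Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tropical Nullstellensatz reduces a system of tropical polynomials of degrees $d_1,\dots,d_k$ in $n$ variables to a linear system of degree $O(n\sum d_i)$, whatever the coefficients are. Tropical systems are limits of classical systems with coefficients of very different sizes, and the usual bounds for classical positivity certificates blow up in this limit.

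We show that the tropical bound already holds before the limit is taken. Suppose that a system of real polynomial inequalities has no positive solution, even after relative changes of size $\eps$ in its coefficients. Then some combination of the inequalities, of degree $O(\frac n\eps\sum d_i)$ and with coefficientwise nonnegative multipliers, has only negative coefficients. The implied constant is absolute, and in the general form of the theorem the factor $n/\eps$ is optimal. The tropical Nullstellensatz over $\R$ is a limiting case.

We also obtain a P\'olya theorem with an explicit multiplier and a Nullstellensatz for approximate complex roots, both uniform in the coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

A polynomial system can be linearized by multiplying its polynomials by monomials and treating each monomial as a new unknown. The result is the \emph{Macaulay system}. A \emph{dual} Nullstellensatz says that a solution of a large enough Macaulay system yields a solution of the original one. Linear duality turns this into a \emph{primary} statement, which provides an algebraic certificate for every unsolvable system. Such theorems are called effective if they bound the degree.

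For tropical polynomials over $\R$, Grigoriev and Podolskii~\cite{GP} proved both statements with the degree bound $(n+2)(d_1+\dots+d_k)$. Akian, B\'ereau and Gaubert~\cite{ABG} improved the bound and treated sparse systems and strict inequalities. It was observed in~\cite{GP} that the tropical bound resembles Lazard's bound~\cite{Lazard} in the classical projective Nullstellensatz.

Min-plus inequalities describe real inequalities in positive unknowns whose coefficients are powers of a parameter $t\to0$. The classical counterpart of a min-plus certificate is P\'olya's~\cite{Polya}: a form $f$ that is positive on the standard simplex has positive coefficients after multiplication by a high power of the sum of the variables. The bound of Powers and Reznick~\cite{PR} on this power is proportional to the ratio of the largest normalized coefficient of $f$ to its minimum. This ratio is in general unbounded as $t\to0$, so the classical bound does not explain the tropical one.

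For a small example take
\begin{equation}\label{eq:example}
f=(1-x+x^2)(1-Cx+C^2x^2),\qquad C\ge1 .
\end{equation}
Suppose that $(1+\lambda x)^mf$ has nonnegative coefficients, where $\lambda>0$. Its second coefficients from the two ends give $m\lambda\ge C$ and $m/\lambda\ge1$. Hence $m\ge\sqrt C$ for every scaling of $x$. Yet evaluating $f$ involves little cancellation: for $x>0$ its value is at least $1/9$ of the sum of the absolute values of its terms.

\paragraph{Our results.}
We prove that the amount of cancellation, the number of variables and the Newton polytopes suffice to bound the degree.

Let $Q$ be the sum of the Newton polytopes of a system of real inequalities. Our main result (Theorem~\ref{thm:dual}) says that if the Macaulay system on $NQ$ has a nonzero nonnegative solution, then some positive point satisfies the inequalities after relative changes of at most $12n/N$ in their coefficients. The coefficients, the degrees, the number of terms and the number of inequalities do not enter this estimate. No compactness or regularity is assumed. Theorem~\ref{thm:primary} is the primary form. Both theorems allow several inequalities to share one summand of $Q$, and in this generality the order $n/N$ is optimal (Theorem~\ref{thm:lower}).

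For one polynomial that is at least $\eps$ times the sum of the absolute values of its terms, we give an explicit multiplier supported in $NQ$ for every $N>n/\eps$ (Theorem~\ref{thm:polya}). For~\eqref{eq:example} it has degree less than $40$, for all $C$.

For complex equations we show that an approximate solution of the Macaulay system on $(n+2)Q$ yields an approximate root (Theorem~\ref{thm:complex}). The estimate is again free of the coefficients, and its exponent is essentially optimal. The degree is exactly the tropical one of~\cite{GP}.

Finally, a fixed error smaller than $1$ disappears in the tropical limit. So Theorem~\ref{thm:dual} implies the tropical and min-plus dual Nullstellens\"atze over $\R$, with a larger constant than in~\cite{GP,ABG} (Corollary~\ref{cor:tropical}).

\paragraph{Our techniques.}
The proof in~\cite{GP} compares a solution of the Macaulay system with an enveloping polytope, a large multiple of the sum of the lifted Newton polytopes. We replace the height function of this polytope by a log-concave \emph{enveloping weight}, the reciprocal of a Laplace integral. The Brascamp--Lieb inequality shows that this weight is locally close to a mixture of exponentials, with an error that depends only on the dimension and the dilation. A second step shifts the weight by a random real vector, so that the mixture is close to a single exponential.

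Several ingredients are known. The weights are the coefficients of a toric Bergman kernel, see~\cite{Zelditch}. For one polynomial and lattice points, Lemma~\ref{lem:weights} is the monomial case of Skoda's division estimate~\cite{Skoda}; we give a real proof of the form we need. Theorem~\ref{thm:complex} applies Skoda's theorem directly, as Brownawell~\cite{Brownawell} did for the classical Nullstellensatz. Shifting a polytope off the lattice is the device of Canny and Emiris used in~\cite{ABG}. Approximation by mixtures of exponentials is the subject of finite de Finetti theorems~\cite{DF}.

\paragraph{Other works on positivity certificates.}
Positive multipliers for general Newton polytopes were studied by Handelman~\cite{Handelman} and recently by Baldi, Sinn, Telek and Weigert~\cite{BSTW}. Degree bounds for linear programming certificates on general compact sets are given in~\cite{HVZ}. The bounds of this kind that we know of compare a norm of the polynomial with its minimum, and in the presence of constraints they involve constants depending on the constraints. They can be better than ours for well-scaled data; for instance, the bound of~\cite{PR} has no explicit factor $n$. Purbhoo~\cite{Purbhoo} certifies that one given point lies outside an amoeba, whereas our certificates concern all points at once. The instability of Macaulay methods in many variables is studied in~\cite{GT}.

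\medskip
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} contains the statements. The dual theorem and the lower bounds are proved in Section~\ref{sec:dual}, the primary theorems in Section~\ref{sec:primary}, and the complex theorem in Section~\ref{sec:complex}. Section~\ref{sec:tropical} takes the tropical limit.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Supports.}
Polynomials are Laurent polynomials in $x=(x_1,\dots,x_n)$. We fix nonempty finite sets $A_1,\dots,A_k\subset\Z^n$ and put $Q_i=\conv A_i$ and $Q=Q_1+\dots+Q_k$. We assume $\dim Q=n\ge1$. If the dimension is smaller, multiplication by monomials and a monomial change of variables leave $\dim Q$ variables, and the interiors below become relative interiors. For an integer $N\ge2$ let
\[
Q_{N,i}=(N-1)Q+\sum_{j\ne i}Q_j,\qquad
E_N=\Z^n\cap\inter(NQ),\qquad E_{N,i}=\Z^n\cap\inter Q_{N,i}.
\]
Then $E_{N,i}+A_i\subseteq E_N$. The set $E_N$ is nonempty for $N>n$, since the sum of $n+1$ affinely independent lattice points of $Q$ is interior to $(n+1)Q$. If the $A_i$ are supports of ordinary polynomials of degrees $d_i$, all these sets consist of exponents of ordinary monomials of degree at most $N(d_1+\dots+d_k)$.

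\paragraph{Systems of inequalities.}
A \emph{system} $G$ consists of polynomials
\[
H_i=\sum_{\alpha\in A_i}c_{i\alpha}x^\alpha,\qquad c_{i\alpha}>0,\quad 1\le i\le k,
\]
called \emph{majorants}, and of nonempty finite sets $G_i$ of real polynomials $g=\sum_{\alpha\in A_i}g_\alpha x^\alpha$ with $|g_\alpha|\le c_{i\alpha}$. A solution is a point $x\in\R^n_{>0}$ at which all these $g$ are nonnegative. The \emph{backward error} of $x\in\R_{>0}^n$ is
\[
\err(x)=\sum_{i=1}^k\ \max_{g\in G_i}\ \max\Bigl(0,\,-\frac{g(x)}{H_i(x)}\Bigr).
\]
The basic case is $G_i=\{g_i\}$ and $H_i=|g_i|$, where $|g|$ denotes $\sum|g_\alpha|x^\alpha$. Then the $i$-th summand is the least $\eps$ such that relative changes of at most $\eps$ in the coefficients of $g_i$ make $g_i(x)\ge0$ true.

For $u\in\R^n$ we write $e^u=(e^{u_1},\dots,e^{u_n})$ and define
\[
\phi_i(u)=\log H_i(e^u),\qquad \phi=\phi_1+\dots+\phi_k,\qquad
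\pi_{i,u}(\alpha)=c_{i\alpha}e^{\ip\alpha u-\phi_i(u)} .
\]
Thus $\pi_{i,u}$ is a probability distribution on $A_i$, with mean $\nabla\phi_i(u)$ and covariance matrix $\phi_i''(u)$. Since $\dim Q=n$, the matrix $\phi''(u)$ is positive definite. For $g\in G_i$,
\begin{equation}\label{eq:pairing}
\frac{g(e^u)}{H_i(e^u)}=\sum_{\alpha\in A_i}\frac{g_\alpha}{c_{i\alpha}}\,\pi_{i,u}(\alpha),
\qquad\text{where }\Bigl|\frac{g_\alpha}{c_{i\alpha}}\Bigr|\le1 .
\end{equation}

\section{Statements of Results}\label{sec:results}

\subsection{Dual and Primary Positivstellens\"atze}

\begin{definition}
The \emph{Macaulay system} $\mathcal M_N$ of $G$ has unknowns $y_\gamma\ge0$, $\gamma\in E_N$, and inequalities
\[
\sum_{\alpha\in A_i}g_\alpha\,y_{\beta+\alpha}\ge0\qquad(1\le i\le k,\ \ g\in G_i,\ \ \beta\in E_{N,i}).
\]
\end{definition}

\begin{theorem}[Dual Positivstellensatz]\label{thm:dual}
Let $N\ge n+3$ be even. If $G$ has a solution, then $\mathcal M_N$ has a nonzero solution. If $\mathcal M_N$ has a nonzero solution, then there is $x\in\R^n_{>0}$ with
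\[
\err(x)\le\frac{12n}{N}.
\]
\end{theorem}

The first assertion follows by taking $y_\gamma=x^\gamma$. The content is in the second.

\begin{theorem}[Primary Positivstellensatz]\label{thm:primary}
Let $0<\eps\le1$ and $N=2\lceil 6n/\eps\rceil$. Suppose that $\err(x)>\eps$ for all $x\in\R^n_{>0}$. Then there are polynomials $P_{i,g}$ with nonnegative coefficients, supported in $E_{N,i}$, such that
\[
\sum_{i=1}^k\sum_{g\in G_i}P_{i,g}\cdot g=-\sum_{\gamma\in E_N}b_\gamma x^\gamma
\qquad\text{with all }b_\gamma>0 .
\]
Conversely, such an identity shows that $G$ has no solution.
\end{theorem}

For one polynomial the multiplier can be written down.

\begin{theorem}[Uniform P\'olya Theorem]\label{thm:polya}
Let $f$ have majorant $H$, for instance $H=|f|$, and let $Q$ be the Newton polytope of $H$. Suppose that $f\ge\eps H$ on $\R^n_{>0}$, where $\eps>0$. For an integer $N>n/\eps$ put
\[
P=\sum_{\beta\in E_N}\Bigl(\int_{\R^n}\frac{e^{\ip\beta u}}{H(e^u)^N}\,du\Bigr)^{-1}x^\beta .
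\]
Then $Pf$ has support $E_{N+1}$, and all its coefficients there are positive.
\end{theorem}

For $H=1+x_1+\dots+x_n$ the polynomial $P$ is a monomial times $H^{N-n-1}$, which is P\'olya's multiplier.

\begin{theorem}[Lower Bounds]\label{thm:lower}
Let $N\ge\max(n,2)$ and $Q=\conv\{\pm e_1,\dots,\pm e_n\}$.
\begin{enumerate}
\item[(i)] There is a system with $k=1$ and polytope $Q$ such that $\mathcal M_N$ has a positive solution and $\err(x)\ge n/(264N)$ for all $x\in\R^n_{>0}$.
\item[(ii)] For $\eps=n^2/(1200N^2)$ there is $f$ with Newton polytope $Q$ and $f\ge\eps|f|$ on $\R^n_{>0}$, such that $Pf$ has a negative coefficient for every $P\ne0$ with nonnegative coefficients and support in $NQ$.
\end{enumerate}
\end{theorem}

So Theorems~\ref{thm:dual} and~\ref{thm:primary} are optimal up to an absolute constant. The example in (i) has many inequalities with a common majorant. For a single inequality our bounds agree in $n$ but not in $\eps$.

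\begin{openproblem}
Determine the optimal dilation for a single inequality and an arbitrary nonnegative multiplier. For small $\eps$ its order lies between $n/\sqrt\eps$ and $n/\eps$.
\end{openproblem}

\subsection{Complex Roots}

Let $f_i=\sum_{\alpha\in A_i}a_{i\alpha}x^\alpha$, $1\le i\le k$, have nonzero complex coefficients. Let $T=\sum_i|A_i|$ be the total number of terms. For $x\in(\C^*)^n$ define $\rho(x)\ge 0$ by
\[
\rho(x)^2=\sum_{i=1}^k\frac{|f_i(x)|^2}{\sum_\alpha|a_{i\alpha}x^\alpha|^2}.
\]
This is the least Euclidean norm of a vector of relative changes in the coefficients that makes $x$ a common root. By the Cauchy--Schwarz inequality, $\rho^2\le T$.

\begin{theorem}[Stable Dual Nullstellensatz]\label{thm:complex}
Let $N=n+2$. Suppose that $0\ne y\in\C^{E_N}$ and $\eta_1,\dots,\eta_k\ge0$ satisfy
\begin{equation}\label{eq:residual}
\Bigl|\sum_{\alpha}a_{i\alpha}y_{\beta+\alpha}\Bigr|^2\le\eta_i^2\sum_\alpha|a_{i\alpha}y_{\beta+\alpha}|^2
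\qquad(1\le i\le k,\ \ \beta\in E_{N,i}).
\end{equation}
Put $\eta=(\sum_i\eta_i^2)^{1/2}$. Then for every $\delta\in(0,1]$,
\[
\inf_{x\in(\C^*)^n}\rho(x)^{\,n+1+\delta}\le(1+n/\delta)^{1/2}\,T^{(n+\delta)/2}\,\eta .
\]
No exponent smaller than $n+1$ works for all supports, even if $N$ and the constant may depend on the supports.
\end{theorem}

For $\eta=0$ the conclusion is $\inf\rho=0$. The infimum may be approached at infinity, as in the projective Nullstellensatz.

\subsection{Classical vs.\ Tropical}

A point $X\in\R^n$ is a root of $F_i(X)=\min_{\alpha\in A_i}(b_{i\alpha}+\ip\alpha X)$ if the minimum is attained at least twice.

\begin{corollary}[cf.~\cite{GP,ABG}]\label{cor:tropical}
Let $N=14n$. The tropical polynomials $F_1,\dots,F_k$ have a common root in $\R^n$ iff there is $Y\in\R^{E_N}$ such that $\min_\alpha(b_{i\alpha}+Y_{\beta+\alpha})$ is attained at least twice for all $i$ and all $\beta\in E_{N,i}$. The analogous statement holds for systems of min-plus inequalities.
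\end{corollary}

\section{The Dual Positivstellensatz}\label{sec:dual}

We prove a rounding statement that involves only the majorants. For $y\in\R^{E_N}$ and $\beta\in E_{N,i}$, call the vector $(c_{i\alpha}y_{\beta+\alpha})_{\alpha\in A_i}$ an \emph{$i$-row} of $y$.

\begin{theorem}\label{thm:rounding}
Let $N=2M$ with an integer $M\ge2$, and let $0\ne y\in\R_{\ge0}^{E_N}$. Then there are a point $v\in\R^n$ and, for each $i$, a nonnegative linear combination $m_i$ of the $i$-rows of $y$ such that
\[
\sum_{i=1}^k\|m_i-\pi_{i,v}\|_1\le\frac{n}{M-1}+\frac{4n}{M}\le\frac{12n}{N}.
\]
\end{theorem}

This implies Theorem~\ref{thm:dual}. Indeed, let $y$ solve $\mathcal M_N$ and let $g\in G_i$. The vector $(g_\alpha/c_{i\alpha})_\alpha$ has nonnegative inner product with every $i$-row, and hence with $m_i$. By~\eqref{eq:pairing} we get $g(e^v)/H_i(e^v)\ge-\|m_i-\pi_{i,v}\|_1$. So $\err(e^v)\le12n/N$.

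\subsection{Two facts on log-concave measures}

\begin{lemma}[{Brascamp--Lieb~\cite[Theorem~4.1]{BL}}]\label{lem:BL}
Let $V\in C^2(\R^n)$ have a positive definite Hessian everywhere, and let $d\mu=e^{-V}du$ be a finite measure. For every bounded $F\in C^1(\R^n)$,
\[
\int F^2d\mu-\frac{\bigl(\int F\,d\mu\bigr)^2}{\mu(\R^n)}\le\int\ip{(V'')^{-1}\nabla F}{\nabla F}\,d\mu .
\]
\end{lemma}

The second fact is standard.

\begin{lemma}\label{lem:polar}
Let $V$ be a convex $C^1$ function on an open convex set in $\R^n$, with a minimum at $z_0$. Suppose that $e^{-V}$ is integrable, and let $z$ be a random point with density proportional to it. Then
\[
\E\,[V(z)-V(z_0)]\le\E\,\ip{z-z_0}{\nabla V(z)}\le n .
\]
\end{lemma}

\begin{proof}
By convexity, $0\le V(z)-V(z_0)\le\ip{z-z_0}{\nabla V(z)}$. Let $w(r)$ be the restriction of $V$ to a ray from $z_0$. For every $R$ in its domain, integration by parts gives
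\[
\int_0^R r^nw'e^{-w}dr=n\int_0^Rr^{n-1}e^{-w}dr-R^ne^{-w(R)}\le n\int_0^Rr^{n-1}e^{-w}dr .
\]
Let $R$ tend to the end of the domain and integrate over all directions.
\end{proof}

\subsection{The enveloping weight}\label{sec:weight}

Fix an integer $M\ge2$. Put $\Phi=M\phi$, $\Omega=\inter(MQ)$ and $\Omega_i=\inter Q_{M,i}$, so that $\Omega_i+A_i\subseteq\Omega$. For a real vector $\gamma$ define
\[
Z(\gamma)=\int_{\R^n}e^{\ip\gamma u-\Phi(u)}du,\qquad
Z_i(\gamma)=\int_{\R^n}e^{\ip\gamma u-\Phi(u)+\phi_i(u)}du .
\]
The function $\Phi$ differs from the support function of $MQ$ by a bounded amount. Hence the first integrand decays exponentially if $\gamma\in\Omega$, and otherwise it is bounded below by a positive constant on some half-infinite cylinder. So $Z$ is finite exactly on $\Omega$. Likewise $Z_i$ is finite exactly on $\Omega_i$. We define
\[
h=1/Z,\qquad h_i=1/Z_i,\qquad\text{with }1/\infty=0,
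\]
and call $h$ the \emph{enveloping weight}.

For $\gamma\in\Omega$ let $\nu_\gamma$ be the probability measure on $\R^n$ with density $h(\gamma)e^{\ip\gamma u-\Phi(u)}$. The function $\log Z$ is smooth and convex on $\Omega$, and the mean of $\nu_\gamma$ is $\nabla\log Z(\gamma)$. Since $\Omega$ is bounded, $\log Z$ is bounded below and $h$ is bounded. Put
\[
p_{i,\gamma}(\alpha)=\frac{c_{i\alpha}h_i(\gamma-\alpha)}{h(\gamma)},\qquad
q_{i,\gamma}(\alpha)=\int\pi_{i,u}(\alpha)\,d\nu_\gamma(u).
\]
Note that $q_{i,\gamma}$ is a probability distribution on $A_i$.

\begin{lemma}\label{lem:weights}
For every $\gamma\in\Omega$ we have $0\le p_{i,\gamma}\le q_{i,\gamma}$ and
\[
\sum_{i=1}^k\|q_{i,\gamma}-p_{i,\gamma}\|_1\le\frac n{M-1}.
\]
\end{lemma}

\begin{proof}
Fix $i$ and $\alpha$, and let $F(u)=\pi_{i,u}(\alpha)\in(0,1]$. From the definitions,
\[
\int F^{-1}d\nu_\gamma=\frac{h(\gamma)Z_i(\gamma-\alpha)}{c_{i\alpha}}=\frac1{p_{i,\gamma}(\alpha)},
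\]
where the value $\infty$ is allowed. So $p_{i,\gamma}(\alpha)$ is the harmonic mean of $F$ and $q_{i,\gamma}(\alpha)$ is its arithmetic mean. This gives the first claim.

For $\tau>0$ consider the finite measure $d\mu=e^{-\tau|u|^2}F^{-1}d\nu_\gamma=e^{-V}du$. We have
\[
V''=M\phi''-\phi_i''+2\tau I\succeq(M-1)\phi'',\qquad \nabla F=F\cdot(\alpha-\nabla\phi_i).
\]
Apply Lemma~\ref{lem:BL} and let $\tau\to0$. By monotone convergence, the quantities $\int F^2d\mu$, $\int F\,d\mu$ and $\mu(\R^n)$ tend to $q_{i,\gamma}(\alpha)$, $1$ and $1/p_{i,\gamma}(\alpha)$. Therefore
\[
q_{i,\gamma}(\alpha)-p_{i,\gamma}(\alpha)\le\frac1{M-1}\int\pi_{i,u}(\alpha)\,
\ip{(\phi'')^{-1}(\alpha-\nabla\phi_i)}{\alpha-\nabla\phi_i}\,d\nu_\gamma(u).
\]
The sum of the integrands over $\alpha\in A_i$ is $\tr((\phi'')^{-1}\phi_i'')$, because $\phi_i''$ is the covariance matrix of $\pi_{i,u}$. The sum of these traces over $i$ is $\tr I=n$.
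\end{proof}

\subsection{A good shift exists}

Let $y$ be as in Theorem~\ref{thm:rounding}. For $\xi\in\Omega$ put $W(\xi)=\sum_{s\in E_N}y_sh(s-\xi)$. When $W(\xi)>0$, define a distribution on $E_N$ and a probability measure on $\R^n$ by
\[
\mu_\xi(s)=\frac{y_s\,h(s-\xi)}{W(\xi)},\qquad
\lambda_\xi=\sum_s\mu_\xi(s)\,\nu_{s-\xi}.
\]
Sums weighted by $\mu_\xi$ run over its support, on which $s-\xi\in\Omega$. Let $v_\xi$ be the mean of $\lambda_\xi$. We measure the spread of $\lambda_\xi$ by the gap in Jensen's inequality,
\[
J(\xi)=\int\phi\,d\lambda_\xi-\phi(v_\xi)\ge0 .
\]

\begin{lemma}\label{lem:shift}
There is $\xi\in\Omega$ with $W(\xi)>0$ and $J(\xi)\le2n/M$.
\end{lemma}

\begin{proof}
For $\gamma,\xi\in\Omega$ let $\Phi^*(\xi)=\max_u(\ip\xi u-\Phi(u))$ and
\[
D(\gamma,\xi)=\int\bigl(\Phi(u)-\ip\xi u+\Phi^*(\xi)\bigr)\,d\nu_\gamma(u)\ge0 .
\]
Since $\Phi(v_\xi)\ge\ip\xi{v_\xi}-\Phi^*(\xi)$, we have
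\begin{equation}\label{eq:JD}
M\,J(\xi)\le\sum_s\mu_\xi(s)\,D(s-\xi,\xi).
\end{equation}
Lemma~\ref{lem:polar} for the function $\Phi(u)-\ip\gamma u$ gives $D(\gamma,\gamma)\le n$. Expanding the definition of $D$, we get
\begin{align}
D(\gamma,\xi)+D(\xi,\gamma)
&=D(\gamma,\gamma)+D(\xi,\xi)+\ip{\gamma-\xi}{\nabla\log Z(\gamma)-\nabla\log Z(\xi)}\notag\\
&\le2n+\ip{\gamma-\xi}{\nabla\log Z(\gamma)-\nabla\log Z(\xi)}.\label{eq:sym}
\end{align}

Now choose $(s,\xi)\in E_N\times\Omega$ at random with density proportional to
\[
y_s\,h(s-\xi)\,h(\xi),
\]
and put $\gamma=s-\xi$. The total mass is finite because $h$ and $\Omega$ are bounded. It is positive because $s/2\in\Omega$ for all $s\in E_N$. Almost surely $W(\xi)>0$, and the conditional distribution of $s$ given $\xi$ is $\mu_\xi$.

Given $s$, the point $\gamma$ has density proportional to $e^{-V}$ on $\Omega\cap(s-\Omega)$, where
\[
V(\gamma)=\log Z(\gamma)+\log Z(s-\gamma).
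\]
This function is convex and symmetric about $s/2$. Hence it has a minimum at $s/2$, and the pairs $(\gamma,\xi)$ and $(\xi,\gamma)$ have the same distribution. The inner product in~\eqref{eq:sym} equals $2\ip{\gamma-s/2}{\nabla V(\gamma)}$, so its expectation is at most $2n$ by Lemma~\ref{lem:polar}. Taking expectations in~\eqref{eq:sym} gives $2\,\E D(\gamma,\xi)\le4n$. By~\eqref{eq:JD} we conclude that $\E J(\xi)\le2n/M$.
\end{proof}

\subsection{Rounding a solution}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Take $\xi$ from Lemma~\ref{lem:shift}, let $v=v_\xi$, and put
\[
m_i=\sum_s\mu_\xi(s)\,p_{i,s-\xi},\qquad
q_i=\sum_s\mu_\xi(s)\,q_{i,s-\xi}=\int\pi_{i,u}\,d\lambda_\xi(u).
\]
First we check that $m_i$ is a nonnegative combination of $i$-rows. If $\beta\in\Z^n$ and $h_i(\beta-\xi)>0$, then $\beta\in\Omega+\Omega_i$, so $\beta\in E_{N,i}$. Moreover, in this case $h(\beta+\alpha-\xi)>0$ for all $\alpha\in A_i$. Thus the substitution $s=\beta+\alpha$ gives
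\[
m_i(\alpha)=\sum_{\beta\in E_{N,i}}\frac{h_i(\beta-\xi)}{W(\xi)}\;c_{i\alpha}y_{\beta+\alpha},
\]
as required. By Lemma~\ref{lem:weights},
\[
\sum_i\|q_i-m_i\|_1\le\frac n{M-1}.
\]

Next let $J_i=\int\phi_i\,d\lambda_\xi-\phi_i(v)\ge0$, so that $\sum_iJ_i=J(\xi)$. By Jensen's inequality,
\[
q_i(\alpha)\ge\exp\int\log\pi_{i,u}(\alpha)\,d\lambda_\xi(u)=e^{-J_i}\,\pi_{i,v}(\alpha).
\]
Both $q_i$ and $\pi_{i,v}$ are probability distributions, so $\|q_i-\pi_{i,v}\|_1\le2(1-e^{-J_i})\le2J_i$. The sum of these bounds over $i$ is at most $4n/M$. The triangle inequality finishes the proof.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $L=\lceil2N/n\rceil$, so $2\le L\le3N/n$. For $t\in\Z$ let $\sigma_t$ be the point of $[-1,1]$ closest to $(t+\frac12)/L$. Then $\sigma_t-\sigma_{t-1}\ge0$, and this difference equals $1/L$ when $|t|\le L-1$. A lattice point $\beta\in NQ$ has at most $N/L\le n/2$ coordinates with $|\beta_j|\ge L$. Hence
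\begin{equation}\label{eq:curv}
\sum_{j=1}^n(\sigma_{\beta_j}-\sigma_{\beta_j-1})\ge\frac n{2L}.
\end{equation}
For $a\in\R$ define $\psi\colon\Z\to\R_{>0}$ by $\psi(0)=1$ and $\psi(t+1)=e^{a\sigma_t}\psi(t)$. Put $y_\gamma=\prod_j\psi(\gamma_j)$. Then
\[
y_{\beta+e_j}=e^{a\sigma_{\beta_j}}y_\beta,\qquad y_{\beta-e_j}=e^{-a\sigma_{\beta_j-1}}y_\beta .
\]

(i) Take $a=1$ and $H_1=2n+\sum_j(x_j+x_j^{-1})$. Let $K$ be the cone generated by the $1$-rows of $y$. For a nonnegative vector $m$ indexed by $\{0,\pm e_1,\dots,\pm e_n\}$ put
\[
\Gamma(m)=\sum_j\sqrt{m(e_j)\,m(-e_j)}-m(0)/2 .
\]
This function is concave and positively homogeneous, and $\Gamma(\pi_{1,u})=0$ for all $u$. Let $\kappa=1/(4L)$. By~\eqref{eq:curv} and $e^z\ge1+z$, every row $m$ satisfies
\[
\Gamma(m)\ge\kappa\,m(0)/2,\qquad \|m\|_1\le4m(0),\qquad m(\pm e_j)\le e^2m(\mp e_j).
\]
These inequalities pass to all $m\in K$.

For $b,c>0$ and $b',c'\ge0$ we have
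\[
\sqrt{b'c'}\ge\sqrt{bc}\,\min(b'/b,\,c'/c)\ge\sqrt{bc}-\sqrt{c/b}\,|b-b'|-\sqrt{b/c}\,|c-c'| .
\]
So for $0\ne m\in K$ and $\Delta=\|m-\pi_{1,u}\|_1$,
\[
0=\Gamma(\pi_{1,u})\ge\Gamma(m)-e\Delta\ge\kappa(1-\Delta)/8-e\Delta .
\]
This gives $\Delta\ge\kappa/(8e+\kappa)\ge\kappa/22\ge n/(264N)$. For $m=0$ we have $\Delta=1$.

It remains to describe $K$ by a system. Let $B$ be the polytope of vectors $b$ with $\|b\|_\infty\le1$ and $\ip bm\ge0$ for all $m\in K$. Let $G_1$ consist of the polynomials $\sum_\alpha b_\alpha c_{1\alpha}x^\alpha$ for the vertices $b$ of $B$. Then $y$ solves $\mathcal M_N$. By~\eqref{eq:pairing} and linear programming duality,
\[
\err(e^u)=\max_{b\in B}\bigl(-\ip b{\pi_{1,u}}\bigr)=\min_{m\in K}\|m-\pi_{1,u}\|_1\ge\frac n{264N}.
\]

(ii) Let $f=\sum_j(x_j+x_j^{-1})-2n(1-2\eps)$. Since $x_j+x_j^{-1}\ge2$, we have $f\ge\eps|f|$. Take $a=-1/(8L)$, and let $\ell$ be the linear functional with $\ell(x^\gamma)=y_\gamma$. Using~\eqref{eq:curv} and $e^z\le1+z+z^2$ for $|z|\le1$, we find for every lattice point $\beta\in NQ$ that
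\[
\frac{\ell(x^\beta f)}{y_\beta}\le\frac{an}{2L}+2na^2+4n\eps=-\frac n{32L^2}+4n\eps<0 .
\]
Thus $\ell(Pf)<0$. Since $y$ is positive, $Pf$ has a negative coefficient.
\end{proof}

\section{Primary Positivstellens\"atze}\label{sec:primary}

\begin{proof}[Proof of Theorem~\ref{thm:primary}]
Let $\mathsf A$ be the matrix of $\mathcal M_N$, with rows indexed by the triples $(i,g,\beta)$. We have $N\ge12n\ge n+3$ and $12n/N\le\eps$. So by Theorem~\ref{thm:dual} there is no nonzero $y\ge0$ with $\mathsf Ay\ge0$. By Farkas' lemma there is $w\ge0$ such that all coordinates of $\mathsf A^Tw$ are negative. Put $P_{i,g}=\sum_\beta w_{i,g,\beta}x^\beta$. The coordinates of $\mathsf A^Tw$ are exactly the coefficients of $\sum P_{i,g}\,g$. For the converse, evaluate the identity at a solution of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polya}]
Use Subsection~\ref{sec:weight} with $k=1$, $H_1=H$ and $M=N+1$. Then $P=\sum_\beta h_1(\beta)x^\beta$, and $Pf$ is supported in $\Omega\cap\Z^n=E_{N+1}$. For $\gamma\in E_{N+1}$ the coefficient of $x^\gamma$ in $Pf$ is
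\[
\sum_\alpha f_\alpha h_1(\gamma-\alpha)=h(\gamma)\sum_\alpha\frac{f_\alpha}{c_{1\alpha}}\,p_{1,\gamma}(\alpha).
\]
By Lemma~\ref{lem:weights} and~\eqref{eq:pairing}, the last sum is at least
\[
\int\frac{f(e^u)}{H(e^u)}\,d\nu_\gamma(u)-\frac nN\ \ge\ \eps-\frac nN\ >\ 0 .\qedhere
\]
\end{proof}

\section{The Stable Nullstellensatz over $\C$}\label{sec:complex}

We use the following form of Skoda's division theorem~\cite{Skoda}. Integrals in it are taken with respect to Lebesgue measure.

\begin{lemma}[Skoda]\label{lem:skoda}
Let $U\subseteq\C^n$ be a pseudoconvex domain, let $\psi$ be plurisubharmonic on $U$, and let $\delta>0$. Let $S$ and $g=(g_1,\dots,g_p)$ be holomorphic on $U$, with $g$ nowhere zero. Suppose that
\[
I=\int_U|S|^2|g|^{-2(n+1+\delta)}e^{-\psi}<\infty ,
\]
where $|g|$ is the Euclidean norm. Then $S=\sum_jb_jg_j$ for a holomorphic $b=(b_1,\dots,b_p)$ with
\[
\int_U|b|^2|g|^{-2(n+\delta)}e^{-\psi}\le(1+n/\delta)\,I .
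\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
We may assume that $r=\inf\rho>0$. Use Subsection~\ref{sec:weight} with $M=n+2$ and $c_{i\alpha}=|a_{i\alpha}|^2$. Put $u_j=\log|x_j|^2$. Then $\phi_i=\log\sum_\alpha|a_{i\alpha}x^\alpha|^2$ is plurisubharmonic on the pseudoconvex domain $U=(\C^*)^n$.

Below we integrate against $du$ times the uniform probability measure on the arguments of the $x_j$. This is a constant multiple of $e^{-\sum u_j}$ times Lebesgue measure. For a holomorphic function $R=\sum R_\gamma x^\gamma$ on $U$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\int|R|^2e^{-M\phi}=\sum_\gamma|R_\gamma|^2Z(\gamma),\qquad
\int|R|^2e^{-M\phi+\phi_i}=\sum_\gamma|R_\gamma|^2Z_i(\gamma).
\end{equation}
Let $S=\sum_{\gamma\in E_N}\overline{y_\gamma}\,h(\gamma)x^\gamma$ and $Y=\sum_\gamma|y_\gamma|^2h(\gamma)>0$. Then $\int|S|^2e^{-M\phi}=Y$.

Let $g$ be the vector of all products $f_i\prod_{j\ne i}a_{j\alpha_j}x^{\alpha_j}$, indexed by $i$ and by the choices of $\alpha_j\in A_j$ for $j\neq i$. Then $|g|^2=e^\phi\rho^2$. Apply Lemma~\ref{lem:skoda} with $\psi=(1-\delta)\phi+\sum u_j$. Since $r^2\le\rho^2\le T$, we obtain $S=\sum b_jg_j$ with
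\[
\int|b|^2e^{-(n+1)\phi}\le CY,\qquad C=(1+n/\delta)\,T^{n+\delta}\,r^{-2(n+1+\delta)} .
\]
Collect the terms containing $f_i$ to get $S=\sum_iP_if_i$. The Cauchy--Schwarz inequality gives $\sum_i|P_i|^2e^{\phi_i}\le|b|^2e^\phi$. Hence, by~\eqref{eq:parseval},
\[
\sum_i\sum_\beta|P_{i\beta}|^2Z_i(\beta)\le CY .
\]
In particular, each $P_i$ is a polynomial supported in $E_{N,i}$.

Apply the linear functional $x^\gamma\mapsto y_\gamma$ to the identity $S=\sum P_if_i$. By the Cauchy--Schwarz inequality and~\eqref{eq:residual},
\[
Y^2=\Bigl|\sum_{i,\beta}P_{i\beta}\sum_\alpha a_{i\alpha}y_{\beta+\alpha}\Bigr|^2
\le CY\sum_i\eta_i^2\sum_{\beta,\alpha}h_i(\beta)\,c_{i\alpha}|y_{\beta+\alpha}|^2 .
\]
Lemma~\ref{lem:weights} gives $\sum_\alpha c_{i\alpha}h_i(\gamma-\alpha)\le h(\gamma)$, so the inner sum is at most $Y$. Thus $1\le C\eta^2$, which is the claimed inequality.

For the last assertion fix $d\ge2$ and $N>n$. Put $z_j=x_j-1$ and $\zeta=z_1+\dots+z_n$. For small $\tau>0$ consider the polynomials
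\[
z_1^d,\ \dots,\ z_n^d,\ (\tau-\zeta)^d .
\]
Their supports in $x$ do not depend on $\tau$. If some $|z_j|>1$, then $\rho(x)\ge3^{-d}$. Otherwise the denominators in $\rho$ are bounded, and one of $|z_1|,\dots,|z_n|,|\tau-\zeta|$ is at least $\tau/(n+1)$. So $\inf\rho\ge c\tau^d$, with $c>0$ independent of $\tau$.

Let $y_\gamma$ be the coefficient of $(z_1\cdots z_n)^{d-1}$ in the power series
\[
\tau^{n(d-1)}\,(1-\zeta/\tau)^{-d}\prod_j(1+z_j)^{\gamma_j}.
\]
As $\tau\to0$, all $y_\gamma$ tend to the same positive constant. So the sums on the right of~\eqref{eq:residual} stay bounded away from zero. The sums on the left vanish for the polynomials $z_j^d$, and they are $O(\tau^{n(d-1)+d})$ for the last polynomial. Thus we can take $\eta=O(\tau^{n(d-1)+d})$. An estimate $\inf\rho^{\,\theta}=O(\eta)$ then forces $\theta\ge n+1-n/d$, and $d$ is arbitrary.
\end{proof}

\section{Classical Polynomials vs.\ Tropical Polynomials}\label{sec:tropical}

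\begin{proof}[Proof of Corollary~\ref{cor:tropical}]
A root $X$ gives the solution $Y_\gamma=\ip\gamma X$. Conversely, let $Y$ be a solution. For $0<t<1$ put
\[
H_i=\sum_{\alpha\in A_i}t^{b_{i\alpha}}x^\alpha,\qquad
G_i=\{H_i-2t^{b_{i\alpha}}x^\alpha:\alpha\in A_i\},\qquad y_\gamma=t^{Y_\gamma}.
\]
The largest entry of every $i$-row of $y$ occurs at least twice. So no entry exceeds the sum of the others, and $y$ solves $\mathcal M_N$.

Theorem~\ref{thm:dual} gives a point $x=(t^{X_1},\dots,t^{X_n})$ with $\err(x)\le6/7$. At this point every term of $H_i$ is at most $\frac{13}{14}H_i(x)$. Hence the second largest term is at least $H_i(x)/(14|A_i|)$. So the two smallest of the numbers $b_{i\alpha}+\ip\alpha X$ differ by at most $\log(14|A_i|)/\log(1/t)$.

The maximum over $i$ of these differences is a nonnegative continuous function of $X$. It does not depend on $t$, and it is affine on each of finitely many closed polyhedra covering $\R^n$. Letting $t\to0$ shows that its infimum is zero. An affine function that is bounded below on a polyhedron attains its infimum there. So the function vanishes somewhere, and that point is a common root.

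For a min-plus inequality $F\le F'$, form the polynomials $H$ and $H'$ from $F$ and $F'$ as above, and let $K$ be the number of terms of $F'$. Use the polynomial $KH-H'$ with majorant $KH+H'$. A solution $Y$ of the min-plus Macaulay system again gives a solution $y=t^Y$ of $\mathcal M_N$. The bound $\err(x)\le6/7$ now yields $H'(x)\le13KH(x)$. Hence $F(X)-F'(X)\le O(1/\log(1/t))$ for all the inequalities at once, and the same limiting argument applies to the largest violation.
\end{proof}

\end{document}
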